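# Thrall's problem: a positive rule for quadratically many equal parts, and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thrall's problem asks for a combinatorial interpretation of the multiplicity of an irreducible character in the higher Lie character $L_\mu$. One was known when each part $a\ge3$ of $\mu$ occurs at most twice. We give one, in the sense of #P, when each part $a\geq 3$ occurs at most $ca^2$ times, and we show that the multiplicities are #P-complete in this range. The rule also covers the super Lie modules of Armon and Swanson. Just beyond this range, with $a^{2+\varepsilon}$ equal parts, deciding whether a multiplicity is nonzero is NP-hard. It is also NP-hard when all parts equal 3.

## 1. Introduction

Let $\ell_a=\frac1a\sum_{d\mid a}\text{möb}(d)\,p_d^{a/d}$ be the character of the degree $a$ part of the free Lie algebra. For partitions $\lambda$ and $\mu=(1^{m_1}2^{m_2}\cdots)$ of $n$, put
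$$L_\mu=\prod_a h_{m_a}[\ell_a],\qquad T(\lambda,\mu)=\langle L_\mu,s_\lambda\rangle .$$
Thrall's problem [16], open since 1942, asks for a combinatorial interpretation of $T(\lambda,\mu)$. Armon and Swanson [3] extended it to super Lie modules $\widetilde{\mathcal L}_A$, indexed by matrices $A$.

We use the standard formalization of "combinatorial interpretation" [12]: membership in #P, with partitions written in unary. The multiplicity must count objects whose validity can be checked in time polynomial in $n$.

### Previous results

The cases $\mu=(1^b)$ and $(2^b)$ are classical. For $\mu=(n)$, Klyachko [9] determined the constituents and Kraśkiewicz and Weyman [10] gave a tableau rule, whose super analogue is in [3]. The best previous positive rule is due to Huh, Jung, Kim and Yoo [6]. It requires $m_a\le2$ for all $a\ge3$.

Schocker's general formula [14] (see also [2]) involves signs and denominators. Adin, Roichman and Tsilevich [1] proved $T(\lambda,(a^b))\sim f^\lambda/(a^bb!)$ for $b=o(a)$ and balanced $\lambda$, where $f^\lambda$ counts standard tableaux.

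Positivity is NP-hard for Kronecker coefficients [7] and for the plethysms $h_b[h_3]$ [5]. Whether Kronecker and plethysm coefficients lie in #P is open [4]. We know of no earlier hardness result for $T$.

### New results

**Theorem 1.** *Fix a constant $B$. The function $T(\lambda,\mu)$ is in #P when restricted to those $\mu$ with*
$$m_a\le\max(B,\,2^{-64}a^2)\quad\text{for all }a\ge3 .$$
*The same holds with $L_\mu$ replaced by the character induced from any linear character of the centralizer of a permutation of type $\mu$. It also holds for $\widetilde{\mathcal L}_A$, provided $A_{i,k}\le\max(B,2^{-64}(i+k)^2)$ whenever $i+k\ge3$.*

There is no restriction on $\lambda$, $m_1$ or $m_2$. Taking $B=2^{64}$ covers every $\mu$ in which each part $a$ occurs at most $a$ times. A larger $B$ covers $m_a\le a^{2-\varepsilon}$.

In the next theorem, #P-hardness is under Turing reductions.

**Theorem 2.** *Fix $\varepsilon>0$.*

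(a) *For each fixed odd $a\ge3$, deciding whether $T(\lambda,(a^b))>0$ is NP-hard, and computing $T(\lambda,(a^b))$ is #P-hard.*

(b) *Deciding whether $T(\lambda,(a^b))>0$ is NP-hard on rectangles with $b\le a^{2+\varepsilon}$.*

(c) *Computing $T(\lambda,(a^b))$ is #P-hard on rectangles with $b\le a^{\varepsilon}$. Hence the function in Theorem 1 is #P-complete.*

(d) *Let $\nu\vdash k$ and $\rho\vdash N=2k$. Put $b=(N^3-N)/3+k$ and $\lambda=(\rho_1+N^2-1,\dots,\rho_N+N^2-1,\nu')$. Then*
$$T(\lambda',(3^b))=\sum_{\alpha,\beta\vdash k}\mathrm{kr}(\alpha,\beta,\nu)\,c^{\rho}_{\alpha\beta},$$
*where $\mathrm{kr}$ and $c$ are the Kronecker and Littlewood–Richardson coefficients.*

The proof of Theorem 1 also extends Klyachko's theorem to rectangles.

**Theorem 3.** *Let $a$ be sufficiently large, $1\le b\le2^{-64}a^2$ and $\lambda\vdash n=ab$.*

(a) *If $a$ is even, then $T(\lambda,(a^b))>0$ if and only if $\lambda_1-\lambda_2\le n-2b$ and $\lambda_1'-\lambda_2'\le n-2b$.*

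(b) *If $a$ is odd and $b<a/2$, then $T(\lambda,(a^b))>0$ if and only if $\lambda_1-\lambda_2\le n-2b$ and $\lambda_1'-\lambda_1<n-2b$.*

We do not solve Thrall's problem in full. In particular $\mu=(3^b)$ remains open, and Theorem 2 shows what a rule for it must encode. Our rule is algorithmic and is not a simple tableau statistic. The exponent 2 has the same source in Theorems 1 and 2: there are about $a^2/6$ binary necklaces of length $a$ with three ones.

## 2. Preliminaries

Notation for symmetric functions follows [11]. *Computable* always means computable in time polynomial in $n$.

### 2.1 Effective inequalities

Our symmetric functions come in families indexed by strings of polynomial length. Call a family *effective* if its Schur coefficients form a #P function. Write $F\preceq G$ if $G-F$ is effective.

A Schur-positive family with computable integer coefficients is effective. Effective families are closed under sums over computably recognizable index sets. By the Littlewood–Richardson rule, they are also closed under products of polynomially many factors. So inequalities $\preceq$ can be added, multiplied by effective functions, and chained polynomially many times. We never divide such an inequality by an integer, since #P is not known to be closed under division.

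Throughout, $g$ stands for $h$ or $e$. By Littlewood's identities [11, I.8, Ex. 6], $g_s[h_2]$ and $g_s[e_2]$ are explicit multiplicity-free sums, so their coefficients are computable.

### 2.2 Reduction to one plethysm

For a linear character $\psi$ of the group $C_a$ generated by an $a$-cycle, let
$$M=M_{a,\psi}=\operatorname{ch}\operatorname{Ind}_{C_a}^{S_a}\psi=\frac1a\sum_{d\mid a}r_d\,p_d^{a/d}.$$
Here $r_d\in\mathbb Z$, $r_1=1$ and $|r_d|\le a$. If $\psi$ is faithful, then $M=\ell_a$.

**Proposition 4.** *There is a constant $a_0$ such that the family $g_b[M_{a,\psi}]$ with $a\ge a_0$ and $1\le b\le2^{-64}a^2$ is effective.*

*Proof of Theorem 1.* A character induced from a linear character of a centralizer, such as $L_\mu$, is a product of factors $g_{m_a}[M_{a,\psi}]$. Littlewood's identities handle $a\le2$. Proposition 4 handles the other factors with finitely many exceptions, and a finite Schur-positive family is effective.

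By [3, Theorem 1.3], the component $\widetilde{\mathcal L}_{i,k}$ of the free Lie superalgebra has character $\sum_\psi n_\psi M_{i+k,\psi}$ with computable integers $n_\psi\ge0$. The character of $\widetilde{\mathcal L}_A$ is the product of the plethysms of $g_{A_{i,k}}$ with these characters. Now apply the addition formula
$$g_b\Big[\sum_i F_i\Big]=\sum_{\sum s_i=b}\ \prod_i g_{s_i}[F_i],\tag{1}$$
indexing each term by the list of its nonzero $s_i$. ∎

In Sections 3 and 4, put $n=ab$ and $T=\langle g_b[M],s_\lambda\rangle$. Asymptotic notation refers to $a\to\infty$, uniformly in all other parameters.

We have $\omega M_{a,\psi}=M_{a,\psi\cdot\mathrm{sgn}}$. Also $\omega(g_b[M])$ equals $g_b[\omega M]$ for even $a$, and $(\omega g_b)[\omega M]$ for odd $a$. So we may assume $\lambda_1\ge\lambda_1'$, and we write
$$\lambda=(n-j,\nu),\qquad \nu\vdash j .$$
Section 3 proves Proposition 4 for $j\le ba^{1/8}$, and Section 4 proves it for $j>ba^{1/8}$.

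### 2.3 Two lemmas

Let $\rho\vdash u$ have Frobenius coordinates $(\alpha_1,\dots,\alpha_D\mid\beta_1,\dots,\beta_D)$. Giambelli's formula is $s_\rho=\det(s_{(\alpha_i|\beta_k)})$, where $s_{(\alpha|\beta)}=\sum_{t=0}^{\beta}(-1)^th_{\alpha+1+t}e_{\beta-t}$. Expanding gives
$$s_\rho=\sum_{U}\epsilon_U\,h_{n_1}e_{n_2}\cdots h_{n_{2D-1}}e_{n_{2D}}.\tag{2}$$
Here $U=(\pi,t_1,\dots,t_D)$ with $\pi\in S_D$, the sign is $\epsilon_U=\pm1$, and $n_{2i-1}=\alpha_i+1+t_i$, $n_{2i}=\beta_{\pi(i)}-t_i$. The number of terms is $D!\prod(\beta_i+1)\le4^u$.

**Lemma 5.** (a) $u!\le e^{4u}f^\rho\prod_i\alpha_i!\,\beta_i!$.

(b) $f^\rho\ge\exp\big((u-\max(\rho_1,\rho_1'))/3\big)$.

*Proof.* (a) The hook lengths in the Durfee square have mean $u/D$. Their product is therefore at most $(u/D)^{D^2}\le e^uD^{D^2}$.

To the right of the square, row $i$ has $\alpha_i-(D-i)$ distinct hook lengths, each at most $\alpha_i$. Their product is at most $\alpha_i!/(D-i)!$. The analogous bound holds for columns. Since $1/i!\le e^DD^{-i}$, the product of all hook lengths is at most $e^{u+2D^2}D^D\prod\alpha_i!\beta_i!$. Now use $D^2\le u$ and the hook length formula.

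(b) Let $(r,c)$ be a cell on the last antidiagonal. Filling the antidiagonals one after another, each in any order, gives $f^\rho\ge2^{u-(r+c-1)}$. If $c=1$, the exponent is at least $u-\rho_1'$. If $c\ge2$, then $r-1\le(u-\rho_1)/2$, so the exponent is at least $(u-\rho_1)/2$. Finally $\sqrt2>e^{1/3}$. ∎

**Lemma 6.** *Put $C=2^9$. Let $R$, of degree $u$, be a product of functions $g_s[\operatorname{ch}\operatorname{Ind}_H^{S_k}\vartheta]$. Here $H$ is a cyclic group acting freely on $k\ge1$ points, $\vartheta$ is a linear character, and all these data, including $g$, may vary between factors. Then $\pm R\preceq(Cp_1)^u$.*

*Proof.* The function $R$ is induced from a linear character of a product $G$ of wreath products $H\wr S_s$. Call a word of length $u$ *good* if

- it is lexicographically least in its $G$-orbit, and
- on its stabilizer, this character equals the sign of the action on the positions of the even letters.

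By Mackey's formula, $\langle R,h_{n_1}e_{n_2}\cdots\rangle$ counts the good words of content $(n_1,n_2,\dots)$. Goodness is computable. The least word is found by rotating and sorting blocks, and its stabilizer is generated by block rotations and swaps of equal blocks.

Fix $\rho\vdash u$. Let $w_U$ be the number of all words with the content given by $U$ in (2). Since $n_{2i-1}!\,n_{2i}!\ge2^{-n_{2i-1}-n_{2i}}\alpha_i!\,\beta_{\pi(i)}!$, Lemma 5(a) gives $w_U\le(2e^4)^uf^\rho\le2^{7u}f^\rho$. If (2) has $q\le4^u$ terms, then $C^uf^\rho\pm\langle R,s_\rho\rangle$ equals
$$(C^u-2^{7u}q)f^\rho+\sum_U(2^{7u}f^\rho-w_U)+\sum_U\sum_w\big(1\pm\epsilon_U\mathbf 1_{w\text{ good}}\big),$$
where $w$ runs over those $w_U$ words. Every summand is a computable nonnegative integer. ∎

## 3. Long first row: $j\le ba^{1/8}$

Write $F[1+X]$ for the substitution $p_k\mapsto1+p_k$. Expanding the Jacobi–Trudi determinant along its first row gives, for any $F$ of degree $n$,
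$$\langle F,s_{(n-j,\nu)}\rangle=\Big\langle F[1+X]\sum_{t\ge0}(-1)^te_t,\ s_\nu\Big\rangle .\tag{3}$$
We will find an effective main term on the right that absorbs all the other terms.

### 3.1 Necklaces

A *necklace* $O$ of *weight* $k$ is a rotation class of $k$-subsets of $\mathbb Z/a$. It is *periodic* if its stabilizer $H$ is nontrivial.

The function $M$ is the character of the $\psi$-eigenspace of rotation on $V^{\otimes a}$. Taking $V=\mathbb C\oplus X$ gives
$$M[1+X]=\sum_{k=0}^aM_k,\qquad M_k=\sum_{O\text{ of weight }k}M_O,\qquad M_O=\operatorname{ch}\operatorname{Ind}_H^{S_k}(\psi|_H)\quad(k\geq1).$$
Here $M_0$ is 1 if $\psi$ is trivial and 0 otherwise. For aperiodic $O$ we have $M_O=p_1^k$. In particular $M_1=p_1$, and $M_2$ is a sum of $a-1$ functions, each equal to $h_2$ or $e_2$. Moreover
$$M_2\succeq\lfloor(a-1)/2\rfloor\,p_1^2.\tag{4}$$

Let $N_k$ count the necklaces of weight $k$, and $N_k'$ the periodic ones. Both numbers are computable. Put $K=\lfloor\sqrt a\rfloor$.

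A necklace with stabilizer of order $d$ has a representative containing 0, which is determined by $k/d-1$ further elements. So for $2\le k\le K$ we have $N_k'\le k\binom a{\lfloor k/2\rfloor-1}$, while $N_k\ge\frac1a\binom ak$. Hence $C^kN_k'/N_k\le2k^2(2C^2k/a)^{k/2}$. It follows that
$$C^kN_k'=o(N_k),\qquad N_k\sim\frac1a\binom ak\qquad(1\le k\le K).\tag{5}$$
Since $64C^6b\le a^2/16$ and $N_{k+1}/N_k\to\infty$ in this range, we also have, for large $a$,
$$N_k\ge64\,C^{2k}b\qquad(3\le k\le K).\tag{6}$$

### 3.2 A single weight

Fix $3\le k\le K$, and put $\theta=C^k$ and $N=N_k$. For a necklace $O$ of weight $k$, define
$$i_O=2,\quad\varphi_O(w)=1+w-\sum_{i\ge2}(\theta w)^i\qquad\text{if $O$ is aperiodic},$$
$$i_O=1,\quad\varphi_O(w)=1-\sum_{i\ge1}(\theta w)^i\qquad\text{if $O$ is periodic}.$$
Put $P_{O,i}=g_i[M_O]+(\theta p_1^k)^i$. Then
$$\sum_{i\ge0}y^ig_i[M_O]=\varphi_O(yp_1^k)+\sum_{i\ge i_O}y^iP_{O,i},$$
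and Lemma 6 gives $0\preceq P_{O,i}\preceq2(\theta p_1^k)^i$.

A *defect list* $\delta$ is a set of necklaces $O$ of weight $k$, each with a label $i\ge i_O$. Let $|\delta|$ be the sum of the labels, and put
$$P_\delta=\prod_{(O,i)\in\delta} P_{O,i},\qquad c_\delta(r)=[w^r]\prod_{O\notin\delta}\varphi_O(w).$$
The integers $c_\delta(r)$ are computable by repeated squaring of truncated series. Multiplying over all $O$ gives
$$g_s[M_k]=\sum_{|\delta|\le s}c_\delta(s-|\delta|)\,P_\delta\,p_1^{k(s-|\delta|)}.\tag{7}$$

**Lemma 7.** *For $|\delta|\le b$ and $1\le r\le b$,*
$$\frac N{2r}\,c_\delta(r-1)\le c_\delta(r)\le2N\,c_\delta(r-1).$$
*Since $c_\delta(0)=1$, it follows that $g_s[M_k]$ is effective for $s\le b$.*

*Proof.* Let $\Phi=\prod_{O\notin\delta}\varphi_O$ and $w\Phi'/\Phi=\sum q_iw^i$, so that $r\,c_\delta(r)=\sum_{i=1}^rq_ic_\delta(r-i)$. By (5) and (6),
$$\tfrac34N\le N-b-(1+\theta)N_k'\le q_1\le N.$$
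The coefficients of $1-\varphi_O$ are bounded in absolute value by those of $\theta w/(1-\theta w)$. So the coefficients of $\log\varphi_O$ are bounded by those of $-\log(1-2\theta w)$. Thus $|q_i|\le N(2\theta)^i$.

By induction on $r$, we have $0<c_\delta(r-i)\le(2b/N)^{i-1}c_\delta(r-1)$. By (6),
$$\Big|\sum_{i\ge2}q_ic_\delta(r-i)\Big|\le Nc_\delta(r-1)\cdot2\theta\sum_{i\ge1}\Big(\frac{4\theta b}N\Big)^i\le\frac N4\,c_\delta(r-1).$$
Both inequalities follow. ∎

The functions $g_s[M_k]$ with $k\le2$ are also effective, by (1) and Littlewood's identities.

**Lemma 8.** *For $0\le k\le K$ and $1\le s\le b$, we have $g_s[M_k]\preceq4N_k\,p_1^k\,g_{s-1}[M_k]$.*

*Proof.* For $k=0$ this is immediate, and for $k=1$ it follows from Pieri's rule.

For $k=2$, expand $g_s[M_2]$ by (1) over its $a-1$ summands $F\in\{h_2,e_2\}$. In each term, lower the first nonzero index using $g_i[F]\preceq p_1^2g_{i-1}[F]$. This inequality holds because the difference is Schur-positive with computable coefficients. Each term of $g_{s-1}[M_2]$ arises at most $a-1\le4N_2$ times.

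For $k\ge3$, Lemma 7 bounds the terms of (7) with $|\delta|<s$ by $2Np_1^kg_{s-1}[M_k]$. In a term with $|\delta|=s$, delete the first member $(O,i)$ of $\delta$ to get a list $\delta'$, and bound $P_{O,i}$ by $2\theta^ip_1^{ki}$. A given $\delta'$ has $i=s-|\delta'|$. It receives total coefficient at most $2\theta N_k'$ if $i=1$, and at most $2\theta^iN$ if $i\ge2$. In both cases this is at most $2Nc_{\delta'}(i-1)$, by (5) and
$$c_{\delta'}(i-1)\ge(N/2b)^{i-1}\ge\theta^{2(i-1)}.$$
So these terms are also bounded by $2Np_1^kg_{s-1}[M_k]$. ∎

### 3.3 Growth of the main term

A *profile* $\mathbf s$ is a multiset of at most $b$ weights from $\{0,\dots,K\}$. If $k$ occurs $s_k$ times, put $G_{\mathbf s}=\prod_kg_{s_k}[M_k]$. Let $\mathcal G(r,m)$ be the sum of $G_{\mathbf s}$ over all profiles with $r$ members and total weight $m$. These functions are effective.

Substituting (7) for each factor with $k\ge3$ gives the *standard expansion* of $G_{\mathbf s}$. It is a combination of effective functions with computable nonnegative coefficients. Lemma 7 gives the following comparison.

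> (∗) If $k\ge3$ occurs in $\mathbf s$, then each coefficient in the standard expansion of $p_1^kG_{\mathbf s\setminus\{k\}}$ is at most $2s_k/N_k$ times the corresponding coefficient for $G_{\mathbf s}$.

Taking $k=3$ shows that
$$p_1^3\,\mathcal G(r-1,m-3)\preceq\mathcal G(r,m)\qquad(1\le r\le b).\tag{8}$$

**Lemma 9.** *Put $Q=\lfloor a^{2/3}\rfloor$. For $2\le m\le ba^{1/8}$, we have $2Q\,p_1\,\mathcal G(b,m-1)\preceq\mathcal G(b,m)$.*

*Proof.* Let $\mathbf s$ be a profile on the left. Its largest weight $k$ is at least 1, and its smallest weight $l$ is at most $a^{1/8}$. We assign to $\mathbf s$ a target profile $\mathbf t$ on the right.

*Case 1: $k\le a^{1/4}$.* Replace one $k$ by $k+1$. This assignment is injective, and $t_{k+1}=1$. By Lemma 8,
$$2Qp_1G_{\mathbf s}\preceq8QN_k\,p_1^{k+1}G_{\mathbf t\setminus\{k+1\}}.$$
Suppose $k\ge2$. By (∗), the coefficients of the right side are at most those of $G_{\mathbf t}$ multiplied by $16QN_k/N_{k+1}=O(a^{-1/12})$.

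*Case 2: $k>a^{1/4}$.* Replace the pair $k,l$ by $k-48,\ l+49$. By Lemma 8,
$$2Qp_1G_{\mathbf s}\preceq32QN_kN_l\,p_1^{k+l+1}G_{\mathbf t\setminus\{k-48,\,l+49\}}.$$
By (5), $N_k/N_{k-48}=O(a^{36})$ and $N_l/N_{l+49}=O(a^{-42})$. Applying (∗) twice, the coefficients of the right side are at most those of $G_{\mathbf t}$ multiplied by $O(Qb^2a^{-6})=O(a^{-4/3})$. A target arises in this way from at most $(K+1)^2=O(a)$ profiles.

Now fix a target $\mathbf t$. If it contains a weight at least 3, the right sides assigned to it sum to at most $G_{\mathbf t}$, coefficient by coefficient. The difference has computable nonnegative coefficients in the standard expansion, so it is effective. Otherwise $\mathbf t$ arises only once, from Case 1 with $k=1$, and (4) gives the required bound. ∎

### 3.4 Absorbing the other terms

If $j\le1$, then (3) computes $T$ in polynomial time. Assume $j\ge2$, and put $\mathcal G_i=p_1^i\,\mathcal G(b,j-i)$. Lemma 9 gives $\mathcal G_{i-1}\succeq Q\mathcal G_i+Q\mathcal G_i$ for $1\le i\le j-1$. Iterating on the second summand yields
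$$\mathcal G_0\succeq\sum_{i=1}^{j-1}Q^i\,\mathcal G_i.\tag{9}$$

Let $R_{v,u}$ be the degree $u$ part of $g_v\big[\sum_{k>K}M_k\big]\sum_t(-1)^te_t$. It vanishes unless $v\le u/\sqrt a$. By (1) and (3),
$$T=\Big\langle\mathcal G_0+\sum_{u=1}^j\sum_{v=0}^bR_{v,u}\,\mathcal G(b-v,j-u),\ s_\nu\Big\rangle.\tag{10}$$

Each $R_{v,u}$ is a signed sum of products to which Lemma 6 applies. The number of these products is the computable integer
$$[x^uy^v]\ (1-x)^{-1}\prod_{k>K}(1-yx^k)^{-N_k}.$$
It is at most $2^u(e\sqrt a)^u$. Indeed, there are at most $2^u$ choices for $t$ and the list of weights, and $N_k\le(e\sqrt a)^k$ for $k>K$. So $R_{v,u}\succeq-(Ep_1)^u$ with $E=\lceil6C\sqrt a\rceil$. Applying (8) $v$ times gives
$$R_{v,u}\,\mathcal G(b-v,j-u)\succeq-E^u\,\mathcal G_i,\qquad i=u-3v.$$
For large $a$ we have $u\le1.1\,i$ and $v\le i$.

The only term with $i=j$ is $(-1)^je_j\,g_b[M_0]$. It is $\succeq-\mathcal G_{j-1}$, because $\mathcal G_{j-1}=p_1^jg_{b-1}[M_0]$. So for $1\le i\le j-1$, the total multiple of $\mathcal G_i$ to be subtracted is at most
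$$1+(i+1)E^{1.1i}\le(3E^{1.1})^i\le Q^i .$$
By (9), the first argument in (10) is effective. This proves Proposition 4 for $j\le ba^{1/8}$.

Since $\langle\mathcal G_i,s_\nu\rangle\le(2Q)^{-i}\langle\mathcal G_0,s_\nu\rangle$ and $\sum_{i=1}^{j-1}2^{-i}<1$, we have also shown that
$$\langle\mathcal G(b,j),s_\nu\rangle>0\ \Longrightarrow\ T>0 .\tag{11}$$
If $M_0=0$, this holds for $j\le1$ as well, since the double sum in (10) then vanishes.

## 4. All other shapes: $j>ba^{1/8}$

Let $D$ be the size of the Durfee square of $\lambda$. Since $n\le a^3$ and $D\le2\sqrt j$,
$$(b+D)\log n=o(j).\tag{12}$$

Roichman [13] proved that there are constants $0<q<1$ and $\beta>0$ such that, for $n>4$ and any $w\in S_n$ moving $m$ points,
$$|\chi^\lambda(w)|\le f^\lambda\max(q,\ \lambda_1/n,\ \lambda_1'/n)^{\beta m}.$$
As $j/b>a^{1/8}$, it follows for large $a$ that
$$|\chi^\lambda(w)|\le n^{-6s}f^\lambda\quad\text{if $w$ moves $sa$ points.}\tag{13}$$

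As in [1], this bound makes $T$ close to $W_0=f^\lambda/(a^bb!)$. The difficulty is that the error is a sum of exponentially many fractions. We turn it into an integer count by rounding one sum in two different orders.

### 4.1 Rounding along a forest

Arrange the terms of a finite sum of rational numbers as the leaves of a rooted forest. The nodes are partial sequences of choices. The weight $W(v)$ of a node is the sum of the terms below it, and a choice that cannot be completed has weight 0.

Call the forest *computable* if its nodes are computably recognizable, each node has at most $2n$ children, and children and weights are computable. The *carry* at an internal node is
$$\operatorname{car}(v)=\lfloor W(v)\rfloor-\sum_{v'\text{ child of }v}\lfloor W(v')\rfloor\ \in\{0,1,\dots,2n\}.$$
At a leaf we set the carry to 0. Telescoping gives
$$\sum_{\text{roots}}\lfloor W\rfloor=\sum_{\text{leaves}}\lfloor W\rfloor+\sum_v\operatorname{car}(v).$$

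Suppose two forests $\mathcal F_1,\mathcal F_2$ arrange the same sum $T$, and all roots of $\mathcal F_2$ have integer weights. Then
$$T=\sum_{\text{roots of }\mathcal F_1}\lfloor W\rfloor-\sum_{v\in\mathcal F_1}\operatorname{car}(v)+\sum_{v\in\mathcal F_2}\operatorname{car}(v).\tag{14}$$

### 4.2 The sum

A *marked permutation* $x$ is a permutation of $\{1,\dots,b\}$ with a divisor $d_\gamma$ of $a$ attached to each cycle $\gamma$. Put $k_\gamma=|\gamma|d_\gamma$ and $m_\gamma=a/d_\gamma$. Let $\eta=1$ if $g=h$, and $\eta=-1$ if $g=e$. Then
$$g_b[M]=\sum_x\kappa_x\prod_\gamma p_{k_\gamma}^{m_\gamma},\qquad\kappa_x=\frac1{b!}\prod_\gamma\eta^{|\gamma|-1}\frac{r_{d_\gamma}}a .$$

Take one variable $z_\gamma$ for each cycle, and define
$$\phi_x(F)=\Big\langle F,\ \exp\sum_\gamma z_\gamma p_{k_\gamma}\Big\rangle .$$
This is the ring homomorphism with $p_k\mapsto k\sum_{k_\gamma=k}z_\gamma$. Applying it to the expansion (2) of $s_\lambda$ gives
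$$\phi_x(s_\lambda)=\sum_{U,A}\epsilon_U\,Z_A,\qquad Z_A=\prod_{\gamma,l}\frac{\big((-1)^{(k_\gamma-1)(l-1)}z_\gamma\big)^{A_{\gamma l}}}{A_{\gamma l}!}.$$
Here $A$ runs over the nonnegative integer matrices with $\sum_\gamma k_\gamma A_{\gamma l}=n_l$ for $1\le l\le2D$.

Let $P=n+1$, let $\zeta$ be a primitive $P$th root of unity, and let $\tau:\mathbb Q(\zeta)\to\mathbb Q$ be the trace normalized by $\tau(1)=1$. For $y=(y_\gamma)$ with $y_\gamma\in\mathbb Z/P$, define a linear functional on polynomials by
$$\Theta_{x,y}(F)=\tau\Big(F(z)\prod_\gamma\frac{m_\gamma!}{P\,z_\gamma^{m_\gamma}}\ \Big|_{\,z_\gamma=m_\gamma\zeta^{y_\gamma}}\Big).$$
If $F$ has degree at most $n$, summing over $y_\gamma$ extracts $m_\gamma!$ times the coefficient of $z_\gamma^{m_\gamma}$. Therefore
$$T=\sum_{x,y,U,A}\kappa_x\,\epsilon_U\,\Theta_{x,y}(Z_A).\tag{15}$$
The terms of (15) are the leaves of both forests.

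### 4.3 The first forest

Call a cycle *trivial* if $k_\gamma=1$. A root of $\mathcal F_1$ consists of $x$ together with the $y_\gamma$ of its nontrivial cycles. Below a root we choose, one at a time:

1. the remaining $y_\gamma$;
2. the data $\pi(1),t_1,\dots,\pi(D),t_D$ of $U$;
3. the entries of $A$, column by column, never exceeding the prescribed column totals.

**The weights are computable.** Suppose $r$ of the $y_\gamma$ are still unchosen. Then $\phi_x(s_\lambda)$ depends on the corresponding variables only through their sum $z$. Summing over these $y_\gamma$ extracts $(ra)!$ times the coefficient of $z^{ra}$. So the weight is obtained from one determinant over $\mathbb Q(\zeta)[z]$.

In stage 2, the sum over the remaining choices is, up to sign, a minor of the Giambelli matrix times known factors. In stage 3, it is a monomial times a product of values $\phi_x(h_i)$ and $\phi_x(e_i)$, where in the current column the variables already used are set to zero. In both stages these are evaluated at a single point over $\mathbb Q(\zeta)$, which takes polynomial time.

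**One root dominates.** Say that a root has *size* $s$ if its nontrivial cycles cover $s$ points. The unique root of size 0 has weight $W_0$. The roots of size $s\ge1$ can be encoded by integers in $[1,n^{4s}]$, by listing these points, their images, their marks and their values of $y$.

For such a root, $|\kappa_x|\le a^s/(a^bb!)$. Expand
$$\phi_x(s_\lambda)=\sum_{(v_\gamma)}\Big\langle s_\lambda,\prod_\gamma p_{k_\gamma}^{v_\gamma}\Big\rangle\prod_\gamma\frac{z_\gamma^{v_\gamma}}{v_\gamma!}.$$
Summing over the unchosen $y_\gamma$ forces $v_\gamma=a$ on every trivial cycle. So every surviving character value is taken at a permutation moving exactly $sa$ points. On a nontrivial cycle, $v_\gamma$ takes at most $P$ values, and each contributes a factor of absolute value
$$\frac{m_\gamma!\,m_\gamma^{v_\gamma-m_\gamma}}{P\,v_\gamma!}\le\frac1P .$$
Since $|\tau(\zeta^i)|\le1$, the bound (13) gives
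$$|W|\le n^{-5s}W_0\quad\text{for every root of size }s\ge1.\tag{16}$$
In particular $T=(1+O(1/n))W_0>0$.

**The forest is small.** Let $(\alpha\mid\beta)$ be the Frobenius coordinates of $\lambda$. Given $U$, the number of possible partial matrices $A$, padded with zeros, is at most
$$\prod_l\binom{n_l+b}b\le\prod_i\binom{n_{2i-1}+n_{2i}+2b}{2b}\le\Pi:=\prod_i\binom{\alpha_i+1+2b}{2b}\binom{\beta_i+2b}{2b}.$$
Encode a node by its depth, by $x$, $y$ and $U$, and by the lexicographic ranks of the columns of $A$. This identifies the nodes with a computably decodable subset of $[1,S]$, where $S=n^{O(b+D)}\Pi$ is computable.

**Lemma 10.** $\Pi\le f^\lambda e^{-j/3+o(j)}$.

*Proof.* Put $Y=ba^{1/16}$, so $Y=o(j)$. Call the $i$th diagonal hook of $\lambda$ *short* if $i\ge2$ and its length is at most $Y$. The short hooks form a partition $\rho$ of some size $u\le j$. The other hooks form a partition of $n-u$ with the same first row and column as $\lambda$. Filling these other hooks first and using Lemma 5(b) gives $f^\lambda\ge e^{(j-u)/3}f^\rho$.

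At most $1+j/Y$ hooks are not short. They contribute at most $(n+1)^{4b(1+j/Y)}=e^{o(j)}$ to $\Pi$.

For $i\le Y$ we have $\binom{i+2b}{2b}\le(3Y)^i/i!$. By Lemma 5(a), the short hooks therefore contribute at most
$$\frac{(3e^4Y)^u}{u!}f^\rho\le e^{3e^5Y}e^{-u}f^\rho .$$
Multiplying the two contributions proves the lemma. ∎

Since $W_0\ge f^\lambda n^{-b}$ and $f^\lambda\geq e^{j/3}$, Lemma 10 and (12) give
$$2nS+\sum_{s=1}^bn^{4s}=o(W_0).\tag{17}$$

### 4.4 The second forest

If some row sum $\sum_lA_{\gamma l}$ differs from $m_\gamma$, make $(x,U,A)$ a root and choose the $y_\gamma$ below it. This root has weight 0, and the weights below it are computed from geometric sums.

Otherwise, give each $i\in\gamma$ the *content* $\mathbf c^i=(d_\gamma A_{\gamma l})_l$. Each content has entry sum $a$, and $\sum_i\mathbf c^i=(n_l)_l$. Fix $U$ and such a sequence of contents. The pairs $(x,A)$ producing it correspond exactly to the marked permutations for which the content is constant on each cycle and divisible by its mark.

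For a content $\mathbf c$, put
$$o=\sum_{l\text{ even}}c_l,\qquad\sigma_{\mathbf c}=\eta(-1)^o,\qquad w(\mathbf c,d)=\frac{r_d}a\binom{a/d}{\mathbf c/d}(-1)^{o-o/d}.$$
Summing the terms of (15) over $y$, for fixed $(x,U,A)$, gives
$$\frac{\epsilon_U}{b!}\prod_\gamma\sigma_{\mathbf c(\gamma)}^{|\gamma|-1}\,w(\mathbf c(\gamma),d_\gamma),\tag{18}$$
where $\mathbf c(\gamma)$ is the common content on $\gamma$. The number
$$J_{\mathbf c}=\sum_{d\mid\mathbf c}w(\mathbf c,d)=\langle M,h_{c_1}e_{c_2}h_{c_3}\cdots\rangle$$
is an integer.

Suppose $\mathbf c$ occurs $s_{\mathbf c}$ times in the sequence. Counting permutations by their number of cycles shows that the sum of the products in (18), over all compatible marked permutations, is
$$\prod_{\mathbf c}\ \prod_{i=0}^{s_{\mathbf c}-1}(J_{\mathbf c}+i\sigma_{\mathbf c}).\tag{19}$$

Take as roots the pairs consisting of $U$ and a *multiset* of contents. Such a multiset has $b!/\prod s_{\mathbf c}!$ orderings, so the root has weight
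$$\epsilon_U\prod_{\mathbf c}\frac1{s_{\mathbf c}!}\prod_{i=0}^{s_{\mathbf c}-1}(J_{\mathbf c}+i\sigma_{\mathbf c}).$$
Since $\sigma_{\mathbf c}=\pm1$, this is a signed product of binomial coefficients, hence an integer.

Below a root, first order the contents one at a time. Next build the marked permutation cycle by cycle: start at the least unused point, choose the length and the mark, and then choose the other points in order. Finally choose the $y_\gamma$.

The weights are computable. In the first stage they are $\epsilon_U/b!$ times a multinomial coefficient times (19). In the second stage they are $\epsilon_U/b!$ times the product of three quantities:

- the factors of (18) already determined;
- a falling factorial counting the completions of the current cycle;
- the expression (19) for the points left after that cycle.

If the mark of the current cycle is not yet chosen, we sum over it. In the last stage all children have equal weight. So $\mathcal F_2$ is computable and has integer roots.

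### 4.5 The rule

Put $B_s=\lceil n^{-5s}W_0\rceil$. Let $W_s(z)$ be the weight of the root of $\mathcal F_1$ of size $s$ with code $z$. Let $\operatorname{car}_1(z)$ be the carry at the node of $\mathcal F_1$ with code $z$. Set both to 0 on unused codes. Then (14) reads
$$
\begin{aligned}
T={}&\Big(\lfloor W_0\rfloor-\sum_{s=1}^bn^{4s}B_s-2nS\Big)+\sum_{s=1}^b\sum_{z=1}^{n^{4s}}\big(B_s+\lfloor W_s(z)\rfloor\big)\\
&+\sum_{z=1}^S\big(2n-\operatorname{car}_1(z)\big)+\sum_{v\in\mathcal F_2}\operatorname{car}(v).
\end{aligned}
$$
By (16) and (17), for large $a$ the first bracket and every later summand is a computable nonnegative integer. So $T$ is in #P. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 5. Proof of Theorem 3

Both $h_b[\ell_a]$ and its image under $\omega$ have the form $g_b[M]$ with $M_0=0$. Call $(n-j,\nu)$ *admissible* if $j\ge2b$, or if $\nu$ contains a row (for $g=h$) or a column (for $g=e$) of length $2b-j$. The conditions of the theorem say that $\lambda$ is admissible for $h_b[\ell_a]$ and $\lambda'$ is admissible for $\omega(h_b[\ell_a])$.

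*Necessity.* If $s_{(n-j,\nu)}$ occurs in $g_b[M]$, then $s_\nu$ occurs in $g_b[M_1+M_2+\cdots]$ by the branching rule. By (1), each term of degree $j$ there has a factor $g_i[M_1]=g_i$ with $i\ge2b-j$. Pieri's rule now gives admissibility.

*Sufficiency.* After applying $\omega$ if necessary, assume $\lambda_1\ge\lambda_1'$. If $j>ba^{1/8}$, then $T>0$ by (16). Otherwise, by (11), it suffices to show that $s_\nu$ occurs in $\mathcal G(b,j)$.

For $3\le k\le K$ and $s\le b$, the function $g_s[M_k]$ contains every Schur function of its degree, by (7) and Lemma 7. The same holds for $k=2$ under our hypotheses. If $b<a/2$, this follows from (4). If $g=h$, it follows from Littlewood's identity $\sum_\rho s_\rho=\sum_{i,t}h_i\,h_t[e_2]$ and the fact that $h_{2i}$ occurs in $h_i[h_2]$.

So if $j\ge2b$, any profile with all weights in $[2,K]$ contains $s_\nu$. If $j<2b$, admissibility forces $j\geq b$. The profile with $2b-j$ ones and $j-b$ twos then contains $s_\nu$, by Pieri's rule. ∎

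## 6. Proof of Theorem 2

For odd $a$ we have $\omega(h_b[\ell_a])=e_b[\ell_a]$. So $T(\lambda',(a^b))$ is the multiplicity of the highest weight $\lambda$ in $\bigwedge^b\mathrm{Lie}_a(V)$. Following an idea used in [7] and [5], we pass to extreme weights of this exterior power, where every vector is a highest weight vector.

### 6.1 A gadget

Take an instance of three-dimensional matching: disjoint sets $X_1,X_2,X_3$ and a set of triples $\mathcal T\subseteq X_1\times X_2\times X_3$. We may assume that every element lies in some triple. Deciding whether a perfect matching exists is NP-hard [8]. Counting perfect matchings is #P-hard, since bipartite matchings are a special case [15].

Create vertices $v,\bar v$ for each element $v$, and vertices $t_1,\dots,t_6$ for each triple $t=(x,y,z)$. For this triple put
$$(w_1,\dots,w_6)=(x,\bar y,z,\bar x,y,\bar z),$$
and create the six *edges* $\{t_i,t_{i+1},w_i\}$, with indices modulo 6. Prescribe the degrees
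$$d(t_i)=d(v)=1,\qquad d(\bar v)=\#\{t\in\mathcal T:v\in t\}-1.$$

A multiset of edges with these degrees contains, for each $t$, either its three odd edges or its three even edges, once each. The triples using their odd edges form a perfect matching, and each perfect matching arises exactly once. Every such multiset has $k=3|\mathcal T|$ edges.

Take the free abelian group whose basis consists of the elements $v$, a symbol $u_t$ for each triple, and two symbols $c_1,c_2$. Put $c_3=-c_1-c_2$. Define
$$\xi(v)=v,\qquad\xi(\bar v)=v+c_i\ \ (v\in X_i),\qquad\xi(t_1)=u_t,\qquad\xi(t_{i+1})=-\xi(t_i)-\xi(w_i).$$
This is consistent around each hexagon, because $\xi(w_1)+\xi(w_3)+\xi(w_5)=\xi(w_2)+\xi(w_4)+\xi(w_6)$. The map $\xi$ is injective. The only case that needs checking is $\xi(t_{i+2})-\xi(t_i)=\xi(w_i)-\xi(w_{i+1})\ne0$.

**Claim.** *Three vertices, not necessarily distinct, have $\xi$-sum zero exactly when they form an edge.*

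Edges have sum zero by construction. Conversely, three vertices of the form $v$ or $\bar v$ have nonzero sum. So the coefficients of the $u_t$ force a zero-sum triple to consist of one such vertex and two vertices $t_i,t_{i'}$ with $i-i'$ odd.

If these two are adjacent in the hexagon, injectivity of $\xi$ makes the triple an edge. Otherwise $i'=i+3$, and their sum is $-\xi(w_i)+\xi(w_{i+1})-\xi(w_{i+2})$. This involves three distinct elements of $X_1\cup X_2\cup X_3$, so one vertex cannot cancel it. The claim follows.

### 6.2 Parts (a) and (b)

Let the gadget have $N$ vertices. Give $V$ a basis consisting of $e_0$ and one vector $e_v$ for each vertex. Grade $V$ by $\deg e_0=(1,0)$ and $\deg e_v=(0,\xi(v))$, with degrees ordered lexicographically. List the basis in decreasing order of degree. Raising operators then strictly increase degree.

Let $L^0$ be the part of $\mathrm{Lie}_a(V)$ of degree $(a-3,0)$, and let $L^+$ be the part of larger degree. By the claim, $L^0$ has one weight space for each edge. By Witt's formula, each of these has dimension $(a-1)(a-2)$.

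All weights of $L^+\oplus L^0$ involve at most three letters other than $e_0$, counted with multiplicity. So they can be listed, with their multiplicities, in polynomial time. Moreover $\dim(L^+\oplus L^0)\le3a^2N^3$.

Put $b=\dim L^++k$, so that $b\le3a^2N^3$. The part of $\bigwedge^b\mathrm{Lie}_a(V)$ of largest degree is
$$\det L^+\otimes{\textstyle\bigwedge^k}L^0 .$$
All raising operators kill it. Let $\lambda$ be the weight of $\det L^+$, plus $(a-3)k$ in coordinate $e_0$, plus $d(v)$ in each coordinate $e_v$. This weight has that largest degree, and by Section 6.1 its weight space has dimension
$$\big((a-1)(a-2)\big)^k\cdot\#\{\text{perfect matchings}\}.$$

If $\lambda$ is a partition, this number equals $T(\lambda',(a^b))$. If not, the number is zero, because highest weights are dominant. In that case we output the instance $T((a),(a))=0$.

This proves (a). For (b), choose $a\geq3$ to be the least odd integer with $a^\varepsilon\ge3N^3$. ∎

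### 6.3 Part (c)

Let $\lambda=(3b-j,\nu)$ be an instance with $a=3$. For a scalar $t$, put
$$F_t=\frac{(1+p_1)^{3t}-(1+p_3)^t}{3t},\qquad\Psi(t)=\Big\langle h_b[F_t]\sum_i(-1)^ie_i,\ s_\nu\Big\rangle .$$
The degree $d$ part of $F_t$ is a polynomial in $t$ of degree less than $d$. So $\Psi$ is a polynomial of degree at most $j$.

We have $F_1=\ell_3[1+X]$. For a prime $q>\max(3,j)$, the functions $F_q$ and $\ell_{3q}[1+X]$ agree through degree $j$. By (3),
$$\Psi(1)=T(\lambda,(3^b)),\qquad\Psi(q)=T\big((3qb-j,\nu),((3q)^b)\big).$$
The first $j+1$ primes above $\max(3,j,b^{1/\varepsilon})$ are polynomially bounded, and each satisfies $b\le(3q)^\varepsilon$. Interpolating at these primes recovers $\Psi(1)$, which is #P-hard to compute by (a). ∎

### 6.4 Part (d)

Let $V=X\oplus W$ with $\dim X=N$ and $\dim W=k$, graded by degree in $X$. The two highest graded pieces of $\mathrm{Lie}_3(V)$ are $\mathrm{Lie}_3(X)$, of dimension $(N^3-N)/3$, and $X^{\otimes2}\otimes W$. By the dual Cauchy identity, the highest piece of $\bigwedge^b\mathrm{Lie}_3(V)$ is
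$$(\det X)^{N^2-1}\otimes\bigoplus_{\nu\vdash k}S_\nu(X^{\otimes2})\otimes S_{\nu'}(W).$$
In this piece, the highest weight vectors for $GL(X)\times GL(W)$ are exactly those for $GL(V)$. Hence
$$T(\lambda',(3^b))=\langle s_\nu[p_1^2],s_\rho\rangle=\sum_{\alpha,\beta}\mathrm{kr}(\alpha,\beta,\nu)\,c^\rho_{\alpha\beta}.\qquad∎$$
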